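\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\1{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Symmetric orthonormalization and an explicit coupling for
Landau type particle systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fontbona, Gu\'erin and M\'el\'eard proved that $n$ independent nonlinear
diffusions of Landau type, driven by space-time white noises, can be
approximated pathwise on their own probability space by a particle system
driven by $n^2$ Brownian motions. The error is controlled by the Wasserstein
distance between the law of the diffusions and their empirical measure. Their
proof rests on a joint measurability theorem for Brenier maps. We give a short
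proof in which the Brownian motions are defined by a closed formula: the white
noise is integrated against $n$ explicit functions, orthonormalized by the
inverse square root of their Gram matrix. Predictability can be read off the
formula, and the Wasserstein bound comes from expanding a square. No theorem on
optimal transportation and no measurable selection is used. The laws of the
diffusion need only be atomless, rather than absolutely continuous.
\end{abstract}

\section{Introduction and main statements}

Let $\sigma:\RR^d\to\RR^{d\times d}$ and $b:\RR^d\to\RR^d$ be Lipschitz
functions with constant $L$, where matrices carry the scalar product
$\langle A,A'\rangle=\tr(A^*A')$ and its norm. We are concerned with
independent copies $X^1,\dots,X^n$ of a nonlinear diffusion:
\begin{equation}\label{eq:nonlin}
X^i_t=X^i_0+\int_0^t\!\int_{\RR^d}\sigma(X^i_s-y)\,W^i_P(dy,ds)
+\int_0^t\!\int_{\RR^d}b(X^i_s-y)\,P_s(dy)\,ds .
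\end{equation}
Here $P_t$ denotes the law of $X^i_t$, and $P_0$ has a finite second moment.
The $d$ coordinates of each $W^i_P$ are space-time white noises with covariance
measure $P_t(dy)\,dt$. All these noises and the initial values are independent.
They generate a filtration $(\mathcal F_t)$, which we make complete and right
continuous.

This equation goes back to Funaki \cite{Funaki}; see also Gu\'erin
\cite{Guerin}. Its solutions are continuous, adapted, and satisfy
$E\sup_{t\le T}|X^i_t|^2<\infty$ for every $T$. When
$\sigma\sigma^*(v)=|v|^2I_d-vv^*$ and $b(v)=-(d-1)v$, the flow $(P_t)$ solves
the homogeneous Landau equation for Maxwell molecules.

To simulate this flow, Fontbona, Gu\'erin and M\'el\'eard \cite{FGM} use the
system
\begin{equation}\label{eq:syst}
X^{i,n}_t=X^i_0+\frac1{\sqrt n}\sum_{k=1}^n\int_0^t
\sigma(X^{i,n}_s-X^{k,n}_s)\,dB^{ik}_s
+\frac1n\sum_{k=1}^n\int_0^t b(X^{i,n}_s-X^{k,n}_s)\,ds ,
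\end{equation}
for $i=1,\dots,n$, driven by $n^2$ independent Brownian motions in $\RR^d$.
Put $\nu^n_t=\frac1n\sum_k\delta_{X^k_t}$, and let $W_2^2(\mu,\nu)$ be the
infimum of $E|Y-Z|^2$ over all pairs of random variables $Y$, $Z$ with laws
$\mu$, $\nu$. Our purpose is to give an elementary proof of their main result,
in the following form.

\begin{theo}\label{main}
Suppose that $P_t$ has no atoms for almost every $t>0$. Then the probability
space of $(X^1,\dots,X^n)$ carries independent standard
$(\mathcal F_t)$-Brownian motions $(B^{ik})_{1\le i,k\le n}$ for which the
solution of \eqref{eq:syst} satisfies, for all $i$ and all $T>0$,
\[
E\Big(\sup_{t\le T}|X^{i,n}_t-X^i_t|^2\Big)\le
C e^{C'T}\int_0^T E\big(W_2^2(\nu^n_s,P_s)\big)\,ds ,
\]
with $C=20(1+L^2)$ and $C'=1+80(1+L^2)$.
\end{theo}

This contains Theorem 1.1 of \cite{FGM}, where $P_t$ is assumed to have a
density for every $t>0$. The rate $n^{-2/(d+4)}$ obtained there follows in the
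same way (Corollary \ref{coro:rate}).

\smallskip

The difficulty is to find the $B^{ik}$. In \cite{FGM}, $B^{ik}$ is the integral
of $\sqrt n\,\1_{A^k_t}$ against $W^i_P$, where $A^k_t$ is the set sent to
$X^k_t$ by the Brenier map from $P_t$ to $\nu^n_t$. This calls for Brenier's
theorem, and then for a proof that the sets $A^k_t$ depend predictably on
$(t,\omega)$, which is obtained through set-valued analysis. The same authors
extended the measurability result to general costs and marginals in
\cite{FGM2}. Related results on the selection of optimal plans and the
stability of optimal maps are in Villani
\cite[Corollaries 5.22 and 5.23]{Villani}.

Fournier \cite{Fournier} goes around the difficulty. He replaces
\eqref{eq:nonlin} and \eqref{eq:syst} by equations with the same laws and one
Brownian motion per particle. He obtains the better rate $n^{-1/2}$, with no
density assumption, when $\sigma\sigma^*$ is $C^2$ with bounded second
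derivatives and $P_0$ has four moments. That argument does not produce the
$B^{ik}$ from the given white noises.

\smallskip

Our starting point is that the integrands need not be indicator functions. Any
predictable orthonormal family in $L^2(P_t)$ yields independent Brownian
motions, and finding a good family is a least squares problem with an explicit
solution. Define a column vector $g^i_t(y)=(g^{ik}_t(y))_{1\le k\le n}$ by
\begin{equation}\label{eq:g}
g^{ik}_t(y)=\big\langle\sigma(X^i_t-X^k_t),\sigma(X^i_t-y)\big\rangle
+e^{-|X^k_t-y|^2/2},
\end{equation}
and set
\begin{equation}\label{eq:h}
\Gamma^i_t=\int_{\RR^d}g^i_t(y)\,g^i_t(y)^*\,P_t(dy),
\qquad
h^i_t(y)=(\Gamma^i_t)^{-1/2}g^i_t(y),
\end{equation}
with $h^i_t=0$ when $\Gamma^i_t$ is singular. The Gaussian term in \eqref{eq:g}
is there only to make this last case negligible. The coordinates $h^{ik}_t$ of
$h^i_t$ give the Brownian motions of Theorem \ref{main}:

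\begin{prop}\label{prop:brown}
Under the assumption of Theorem \ref{main}, the integrals
\begin{equation}\label{eq:B}
B^{ik}_t=\int_0^t\!\int_{\RR^d}h^{ik}_s(y)\,W^i_P(dy,ds),
\qquad 1\le i,k\le n,
\end{equation}
are well defined, and are independent standard $(\mathcal F_t)$-Brownian
motions in $\RR^d$.
\end{prop}

Both this statement and the error bound come from a deterministic fact.

\begin{prop}\label{prop:static}
Let $\mu$ be a probability measure on $\RR^d$ with finite second moment, let
$x_1,\dots,x_n$ be distinct points of its support, and let
$\nu=\frac1n\sum_k\delta_{x_k}$. For an $L$-Lipschitz function
$F:\RR^d\to\RR^{d\times d}$, put
\[
g_k(y)=\langle F(x_k),F(y)\rangle+e^{-|x_k-y|^2/2},
\qquad \Gamma=\int g\,g^*\,d\mu .
\]
Then $\Gamma$ is positive definite, $h=\Gamma^{-1/2}g$ satisfies
$\int h\,h^*\,d\mu=I_n$, and
\begin{equation}\label{eq:static}
\int_{\RR^d}\Big|F(y)-\frac1{\sqrt n}\sum_{k=1}^n h_k(y)F(x_k)\Big|^2\mu(dy)
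\le(1+L^2)\,W_2^2(\mu,\nu).
\end{equation}
\end{prop}

The linear algebra behind it is classical, and is proved again below. The
passage from $g$ to $\Gamma^{-1/2}g$ is L\"owdin's symmetric orthonormalization
\cite{Lowdin}. Its least squares property is in Carlson and Keller \cite{CK},
and in matrix form it solves the orthogonal Procrustes problem
\cite{Schonemann}. The comparison with $W_2$ is a form of the lower bound for
$W_2$ in terms of second moments due to Olkin and Pukelsheim \cite{OP} and
Gelbrich \cite{Gelbrich}. For the Landau equation, the closest idea is that of
Fournier and Hauray \cite{FH} and Fournier and Guillin \cite{FG}. They rotate a
three-dimensional Brownian motion according to the optimal Gaussian coupling of
Givens and Shortt \cite{GS}. What we add is to apply this kind of formula
directly between $\RR^n$ and $L^2(P_t)$, and to remove all degeneracy by means
of the Gaussian term.

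The coupling \eqref{eq:B} depends on $\sigma$, unlike that of \cite{FGM}. It
makes the auxiliary measurability results of \cite{FGM} (Theorems 1.2 and 1.3
there) unnecessary for Theorem \ref{main}, and we do not reprove them.

\smallskip

We prove the three statements in reverse order. Section 2 treats Proposition
\ref{prop:static} and Section 3 treats Proposition \ref{prop:brown}. Section 4
concludes by Gronwall's lemma and deduces the rate.

\section{Symmetric orthonormalization and the Wasserstein distance}

\begin{proof}[Proof of Proposition \ref{prop:static}]
{\it a) The $g_k$ are scalar products.}
Let $\gamma$ be the standard Gaussian law on $\RR^d$, and let
$\varphi(y)\in L^2(\gamma;\RR^2)$ be the function
$\xi\mapsto(\cos(\xi\cdot y),\sin(\xi\cdot y))$. Then
\[
\langle\varphi(z),\varphi(y)\rangle=e^{-|z-y|^2/2},\qquad
|\varphi(z)-\varphi(y)|^2=2-2e^{-|z-y|^2/2}\le|z-y|^2 .
\]
So the map $\Phi=(F,\varphi)$, with values in the Hilbert space
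$\RR^{d\times d}\oplus L^2(\gamma;\RR^2)$, satisfies
\[
g_k(y)=\langle\Phi(x_k),\Phi(y)\rangle,\qquad
|\Phi(z)-\Phi(y)|^2\le(1+L^2)|z-y|^2 .
\]
In particular $g$ is Lipschitz, and $\Gamma$ is finite.

\medskip
{\it b) $\Gamma$ is positive definite.}
Let $c\in\RR^n$ satisfy $c\cdot\Gamma c=\int(c\cdot g)^2d\mu=0$. The continuous
function $c\cdot g$ then vanishes on the support of $\mu$, hence at every
$x_l$. Therefore
\[
\Big|\sum_k c_k\Phi(x_k)\Big|^2=\sum_l c_l\,\big(c\cdot g(x_l)\big)=0 .
\]
Thus $\sum_kc_k\varphi(x_k)=0$, which says that the Fourier transform of
$\sum_kc_k\delta_{x_k}$ is zero. As the $x_k$ are distinct, $c=0$. It follows
that $h$ is well defined and that
$\int h\,h^*d\mu=\Gamma^{-1/2}\Gamma\,\Gamma^{-1/2}=I_n$.

\medskip
{\it c) $h$ does at least as well as any coupling of $\mu$ and $\nu$.}
Let $(Y,Z)$ be any pair of random variables with laws $\mu$ and $\nu$. For a
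random vector $\eta\in\RR^n$ on the same space, with $E(\eta\eta^*)=I_n$, put
\begin{align*}
J(\eta)&=E\Big|\Phi(Y)-\frac1{\sqrt n}\sum_k\eta_k\Phi(x_k)\Big|^2\\
&=E|\Phi(Y)|^2+\frac1n\sum_k|\Phi(x_k)|^2
-\frac2{\sqrt n}\,E\big(\eta\cdot g(Y)\big).
\end{align*}
Only the last term depends on $\eta$. By {\it b)}, $h(Y)$ is such a vector.
Since $g=\Gamma^{1/2}h$,
\[
0\le E\Big(\big(\eta-h(Y)\big)\cdot\Gamma^{1/2}\big(\eta-h(Y)\big)\Big)
=2\tr\Gamma^{1/2}-2E\big(\eta\cdot g(Y)\big),
\]
with equality for $\eta=h(Y)$. Hence $h(Y)$ minimizes $J$.

Now take $\eta_k=\sqrt n\,\1_{\{Z=x_k\}}$. These events are disjoint and have
probability $1/n$, so $E(\eta\eta^*)=I_n$, and
\[
J(h(Y))\le J(\eta)=E|\Phi(Y)-\Phi(Z)|^2\le(1+L^2)\,E|Y-Z|^2 .
\]
The left side of \eqref{eq:static} is at most $J(h(Y))$, because $F$ is the
first component of $\Phi$. Taking the infimum over $(Y,Z)$ ends the proof.
\end{proof}

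\section{Construction of the Brownian motions}

We use only the basic properties of the white noise integral (Walsh
\cite[Chapter 2]{Walsh}). Call a real function $f_t(\omega,y)$ predictable if
it is measurable for the product of the predictable $\sigma$-field and the
Borel $\sigma$-field of $\RR^d$. If moreover
$E\int_0^t\!\int f_s^2\,dP_s\,ds<\infty$ for all $t$, its integral $M^{im}(f)$
against the $m$-th coordinate of $W^i_P$ is a continuous square integrable
martingale, and
\begin{equation}\label{eq:bracket}
\big\langle M^{im}(f),M^{jm'}(f')\big\rangle_t
=\delta_{ij}\delta_{mm'}\int_0^t\!\int_{\RR^d}f_s\,f'_s\,dP_s\,ds .
\end{equation}
Also, $\int H\,dM^{im}(f)=M^{im}(Hf)$ for every predictable process $H$ such
that $Hf$ satisfies the same integrability condition.

\begin{proof}[Proof of Proposition \ref{prop:brown}]
{\it a) The integrals exist.}
By \eqref{eq:g}, $g^i_t(y)$ is a continuous function of
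$(X^1_t,\dots,X^n_t,y)$. Since $P_t$ is the law at time $t$ of a continuous
process, Fubini's theorem shows that $\Gamma^i_t$ is a Borel function of
$(t,X^1_t,\dots,X^n_t)$. The map $\Gamma\mapsto\Gamma^{-1/2}$ is continuous on
positive definite matrices. So $h^i_t(y)$ is a Borel function of
$(t,X^1_t,\dots,X^n_t,y)$, and it is predictable because the $X^k$ are
continuous and adapted. Finally, $\int(h^{ik}_t)^2dP_t$ is always $0$ or $1$.

\medskip
{\it b) They are independent Brownian motions.}
Fix $t$ such that $P_t$ has no atoms. The variables $X^1_t,\dots,X^n_t$ are
independent with law $P_t$, so almost surely they are distinct and lie in the
support of $P_t$. Apply Proposition \ref{prop:static} with $\mu=P_t$,
$x_k=X^k_t$ and $F=\sigma(X^i_t-\cdot)$. We get, almost surely,
\begin{equation}\label{eq:ortho}
\int_{\RR^d}h^{ik}_t\,h^{il}_t\,dP_t=\delta_{kl}
\end{equation}
and, for use in the next section,
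\begin{equation}\label{eq:error}
\int_{\RR^d}\Big|\sigma(X^i_t-y)-\frac1{\sqrt n}\sum_k
h^{ik}_t(y)\,\sigma(X^i_t-X^k_t)\Big|^2P_t(dy)
\le(1+L^2)\,W_2^2(\nu^n_t,P_t).
\end{equation}
By Fubini's theorem, almost surely \eqref{eq:ortho} holds for almost every $t$.
Then \eqref{eq:bracket} shows that the coordinates $B^{ik,m}=M^{im}(h^{ik})$
have brackets
\[
\langle B^{ik,m},B^{jl,m'}\rangle_t=\delta_{ij}\delta_{kl}\delta_{mm'}\,t .
\]
By L\'evy's characterization, they form a standard $(\mathcal F_t)$-Brownian
motion in dimension $n^2d$.
\end{proof}

\section{The pathwise estimate and the rate of convergence}

What remains is the usual Gronwall argument, as in \cite[Section 6]{FGM}. The
orthonormality \eqref{eq:ortho} takes the place of the disjointness of the sets
$A^k_t$.

\begin{proof}[Proof of Theorem \ref{main}]
Drive \eqref{eq:syst} by the Brownian motions \eqref{eq:B}. This is an It\^o
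equation with Lipschitz coefficients and a square integrable,
$\mathcal F_0$-measurable initial value. It has a unique solution, whose
supremum over any bounded interval is square integrable. Set $\Lambda=1+L^2$,
$\Delta^i=X^{i,n}-X^i$ and
\[
u(t)=\max_{i}E\Big(\sup_{s\le t}|\Delta^i_s|^2\Big)<\infty,
\qquad w(t)=E\big(W_2^2(\nu^n_t,P_t)\big).
\]
Fix $i$. Subtracting \eqref{eq:nonlin} from \eqref{eq:syst} and using
\eqref{eq:B} gives
\[
\Delta^i_t=\int_0^t\!\int_{\RR^d}\alpha_s(y)\,W^i_P(dy,ds)+\int_0^t\beta_s\,ds,
\]
where
\begin{align*}
\alpha_s(y)&=\frac1{\sqrt n}\sum_kh^{ik}_s(y)\,\sigma(X^{i,n}_s-X^{k,n}_s)
-\sigma(X^i_s-y),\\
\beta_s&=\frac1n\sum_kb(X^{i,n}_s-X^{k,n}_s)-\int_{\RR^d}b(X^i_s-y)\,P_s(dy).
\end{align*}
Let $\bar\alpha_s$ and $\bar\beta_s$ be the same expressions with
$X^{i,n}_s-X^{k,n}_s$ replaced by $X^i_s-X^k_s$. For almost every $s$, the
following bounds hold almost surely. By \eqref{eq:ortho} and by Jensen's
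inequality respectively,
\[
\int|\alpha_s-\bar\alpha_s|^2dP_s\quad\text{and}\quad|\beta_s-\bar\beta_s|^2
\quad\text{are at most}\quad\frac{L^2}{n}\sum_k|\Delta^i_s-\Delta^k_s|^2 ,
\]
a quantity whose mean is at most $4L^2u(s)$. Next,
\[
\int|\bar\alpha_s|^2dP_s\quad\text{and}\quad|\bar\beta_s|^2
\quad\text{are at most}\quad\Lambda\,W_2^2(\nu^n_s,P_s).
\]
For $\bar\alpha_s$ this is \eqref{eq:error}. For $\bar\beta_s$ it follows from
$|E(b(x-Z)-b(x-Y))|^2\le L^2E|Y-Z|^2$, valid for each fixed $x$ and each pair
$(Y,Z)$. Altogether, $E\int|\alpha_s|^2dP_s$ and $E|\beta_s|^2$ are both at
most $8\Lambda u(s)+2\Lambda w(s)$.

By the Cauchy--Schwarz inequality,
$(\int_0^t|\beta_s|ds)^2\le\int_0^te^{t-s}|\beta_s|^2ds$. Together with Doob's
inequality, this yields
\begin{align*}
E\Big(\sup_{s\le t}|\Delta^i_s|^2\Big)
&\le8\int_0^tE\Big(\int|\alpha_s|^2dP_s\Big)ds
+2\int_0^te^{t-s}E|\beta_s|^2\,ds\\
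&\le10\int_0^te^{t-s}\big(8\Lambda u(s)+2\Lambda w(s)\big)\,ds .
\end{align*}
Taking the maximum over $i$, we find for $t\le T$
\[
e^{-t}u(t)\le80\Lambda\int_0^te^{-s}u(s)\,ds+20\Lambda\int_0^Tw(s)\,ds .
\]
Gronwall's lemma gives
$u(T)\le20\Lambda\,e^{(1+80\Lambda)T}\int_0^Tw(s)\,ds$.
\end{proof}

To turn the theorem into a rate, we quote the same estimate as \cite{FGM},
namely \cite[Theorem 10.2.1]{RR}. If $\int|y|^{d+5}\mu(dy)\le c$ and $\mu_n$ is
the empirical measure of $n$ independent variables with law $\mu$, then
$E(W_2^2(\mu_n,\mu))\le C(c,d)\,n^{-2/(d+4)}$.

\begin{coro}\label{coro:rate}
In the setting of Theorem \ref{main}, suppose that
$\int|y|^{d+5}P_0(dy)<\infty$. Then, for a constant $C_T$ independent of $n$,
\[
E\Big(\sup_{t\le T}|X^{1,n}_t-X^1_t|^2\Big)\le C_T\,n^{-2/(d+4)} .
\]
The same bound holds for the squared Wasserstein distance between the laws of
$X^{1,n}$ and $X^1$ on $C([0,T],\RR^d)$.
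\end{coro}

\begin{proof}
For $t\le T$, the integral $\int(|\sigma(x-y)|^2+|b(x-y)|^2)P_t(dy)$ is at most
a constant times $1+|x|^2$. The standard moment estimate, by the
Burkholder--Davis--Gundy inequality and Gronwall's lemma, then gives
$\sup_{t\le T}E|X^1_t|^{d+5}<\infty$. Insert the quoted estimate, with
$\mu=P_s$, in Theorem \ref{main}. The last assertion holds because
$(X^{1,n},X^1)$ is a coupling of the two laws.
\end{proof}

\end{document}
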